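# A chainable continuum with a simple dense canal in every plane embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an indecomposable chainable continuum that has a simple dense canal in every plane embedding. This settles a problem of Brechner and Mayer and a problem of Mayer, both from Lewis's 1983 list. We also prove that every indecomposable chainable continuum has a plane embedding with exactly one simple dense canal and exactly one accessible composant. So, in this class, one canal can be unavoidable but a second never is.

## 1. Introduction

Let $X\subset\mathbb R^2\subset S^2$ be a nondegenerate nonseparating continuum with empty interior, and put $U=S^2\setminus X$. A *crosscut* is an open arc in $U$ whose two ends converge to points of $X$. A *simple dense canal* is a ray $R:[0,\infty)\to U$ with the following properties:

- the limit set of $R$ is $X$;
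- for each $t>0$ there is a crosscut $Q_t$ that meets the ray only at $R(t)$ and crosses it there;
- $\operatorname{diam}Q_t\to0$ as $t\to\infty$.

Such canals correspond to prime ends whose principal set is $X$ (Lemma 1), and we count canals by counting these prime ends.

Canals come from the plane fixed point problem. By work of Bell [6], Sieklucki [19] and Iliadis [14], a minimal counterexample to that problem would have a canal dense in its boundary, however it was embedded; see [7, 9]. This leads to two problems in Lewis's list [16].

> **Problem 142 (Mayer).** Can every chainable indecomposable continuum be embedded in the plane non-principally, that is, without a simple dense canal?
>
> **Problem 143 (Brechner and Mayer).** Does there exist a nonseparating plane continuum such that every embedding of it in the plane has a simple dense canal?

A negative answer to Problem 143 would have solved the plane fixed point problem.

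### Previous results

Earlier results on canals concern particular embeddings of particular continua. Mayer [17] studied the prime ends of embeddings of chainable continua. Dębski and Tymchatyn [12] classified the prime end structures of the regular embeddings of Knaster continua. Boyland, de Carvalho and Hall [8] determined the prime ends of the Barge–Martin embeddings of unimodal inverse limits. Anušić and Činč [3] showed that the core of each tent inverse limit with slope in $(\sqrt2,2)$ has an embedding with exactly one simple dense canal and one accessible arc-component. Lewis [15] embedded the pseudo-arc with any prescribed positive finite number of accessible composants.

For general chainable continua, Anušić, Bruin and Činč [2] developed a method of constructing embeddings by permuting branches of the bonding maps. Ammerlaan, Anušić and Hoehn [1] later solved the two problems that precede ours in Lewis's list: the Nadler–Quinn problem and Mayer's problem on inequivalent embeddings. Anušić and Hoehn [4] gave conditions under which a countable set can be made accessible. These results neither force nor exclude canals. To our knowledge, Problems 142 and 143 have remained open.

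### New results

Put $c_j=1-2^{-j-1}$ for $j\ge0$. Let $f:[-1,1]\to[-1,1]$ be the odd continuous map that is affine on each $[c_j,c_{j+1}]$ and satisfies
$$
f(t)=2t\quad(0\le t\le\tfrac12),\qquad f(c_j)=(-\tfrac12)^j,\qquad f(1)=0. \tag{1}
$$

**Theorem A.** *The chainable continuum $Y=\varprojlim([-1,1],f)$ is indecomposable, and every embedding of $Y$ in the plane has a simple dense canal. Moreover, in every embedding, each prime end has either a one-point impression or principal set $Y$.*

Chainable continua embed in the plane and never separate it. So the answer to Problem 142 is **no**, and the answer to Problem 143 is **yes**. Since $Y$ has the fixed point property [13], unavoidable canals are compatible with that property.

The second theorem shows that one is the largest number of canals that can be forced in an indecomposable chainable continuum.

**Theorem B.** *Every nondegenerate indecomposable chainable continuum has a plane embedding with exactly one simple dense canal. In this embedding the impressions of all other prime ends lie in a single composant. In particular, exactly one composant contains accessible points.*

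### Method

The starting point is the idea of [2]: a branch of a bonding map can be brought to the outside by restacking the other branches, unless it is trapped in a zigzag.

For Theorem A we nest zigzags at all scales. The values $1,-\frac12,\frac14,\dots$ in (1) force every strand that approaches a proper subcontinuum to run past it in both directions. This obstruction is intrinsic, so it applies to all embeddings, including those not obtained from chains. The resulting criterion is related to Kelley's property and to [12, Lemma A].

For Theorem B we extend the restacking of [2, §9], which exposes one subcontinuum, to an infinite nested family. A related restacking appears in [4]. We pass to the limit through an inverse limit of spheres, as Barge and Martin do [5].

## 2. Preliminaries

The projections of an inverse limit are denoted by $\pi_n$. The largest diameter of a fibre of $\pi_n$ tends to $0$. Nondegenerate chainable continua are the inverse limits of arcs with surjective bonding maps. In every plane embedding they are nonseparating and have empty interior. A nondegenerate indecomposable continuum has uncountably many composants, which are dense and pairwise disjoint.

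Let $X$ and $U$ be as in the introduction. Use the spherical metric, and fix a Riemann map $\varphi:\mathbb D\to U$. We identify prime ends with points $\zeta\in\partial\mathbb D$. The *impression* $\operatorname{Imp}(\zeta)$ is the cluster set of $\varphi$ at $\zeta$. The *principal set* $\operatorname{Pr}(\zeta)$ is the limit set, as $r\to1$, of the ray $\gamma_\zeta(r)=\varphi(r\zeta)$. Both are subcontinua of $X$. We use the following classical facts [18, Chapters 1 and 2].

**(F1)** A crosscut divides $U$ into two components. Its preimage is a crosscut of $\mathbb D$, whose diameter tends to $0$ with the diameter of the original.

**(F2)** Let $(M_k)$ be a *null chain*: a sequence of crosscuts with disjoint closures and diameters tending to $0$, such that $M_k$ separates $M_{k-1}$ from $M_{k+1}$ in $U$. Let $U_k$ be the component of $U\setminus M_k$ containing $M_{k+1}$. Then there is a unique $\zeta$ such that the sets $\varphi^{-1}(U_k)$ are the traces on $\mathbb D$ of a neighbourhood basis of $\zeta$. In particular, $\operatorname{Imp}(\zeta)=\bigcap_k\overline{U_k}$.

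**(F3)** If all impressions are points, then $X$ is locally connected.

**(F4)** A point $p$ is accessible if and only if $\operatorname{Pr}(\zeta)=\{p\}$ for some $\zeta$.

The next lemma is known (see [9]). We include a proof for completeness.

**Lemma 1.** *If $\operatorname{Pr}(\zeta)=X$, then a tail of $\gamma_\zeta$ is a simple dense canal. Conversely, if $R$ is a simple dense canal, then $\varphi^{-1}(R(t))$ converges to a point $\zeta$ with $\operatorname{Pr}(\zeta)=X$.*

*Proof.* Let $C_\rho=\{z\in\mathbb D:|z-\zeta|=\rho\}$, and let $\ell(\rho)$ be the length of $\varphi(C_\rho)$. By Cauchy–Schwarz,
$$
\int_s^{2s}\frac{\ell(\rho)^2}{\rho}\,d\rho\le\pi\operatorname{area}\varphi(\{z\in\mathbb D:|z-\zeta|<2s\})\longrightarrow0\qquad(s\to0).
$$
Choose $\rho=\rho(s)\in[s,2s]$ with $\ell(\rho)\to0$. Modify $C_\rho$ inside a hyperbolic disc of fixed radius about $(1-s)\zeta$, so that it crosses the radius to $\zeta$ exactly at $(1-s)\zeta$. By Koebe's distortion theorem, the image of that disc has diameter tending to $0$. The images of the modified arcs are the required crosscuts.

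Conversely, by (F1), for large $t$ the arc $\varphi^{-1}(Q_t)$ cuts off a small part of $\mathbb D$ that contains neither $0$ nor $\varphi^{-1}(R(0))$. This part contains $\varphi^{-1}(R((t,\infty)))$. Hence $\varphi^{-1}\circ R$ converges to a point $\zeta\in\partial\mathbb D$ in its closure.

Either the radius to $\zeta$ meets $\varphi^{-1}(Q_t)$, or that arc ends at $\zeta$. In the latter case $\gamma_\zeta$ lands at an end of $Q_t$, by Lindelöf's theorem. In both cases $\operatorname{dist}(R(t),\overline{\gamma_\zeta})\le\operatorname{diam}Q_t$. Therefore $X\subset\overline{\gamma_\zeta}$, which gives $\operatorname{Pr}(\zeta)=X$. ∎

## 3. An intrinsic criterion

For an arc $A$, let $A^\circ$ denote $A$ without its endpoints. Call an arc $A$ in a continuum $X$ *tracked* if the following holds. For every $p\in A^\circ$ and $\varepsilon>0$, each point of $X$ sufficiently close to $p$ lies in a subcontinuum $B\subset X$ with Hausdorff distance $d_H(A,B)<\varepsilon$.

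We consider the following topological property.

**(T)** Every proper subcontinuum of $X$, including every singleton, lies in $A^\circ$ for some tracked arc $A\subset X$.

**Proposition 2.** *Let $X\subset\mathbb R^2$ be a nondegenerate nonseparating continuum with empty interior that satisfies* (T). *If $\operatorname{Pr}(\zeta)\ne X$, then $\operatorname{Imp}(\zeta)$ is a point.*

*Proof.* By (T), $X$ is not an arc, and all its nondegenerate proper subcontinua are arcs. Put $L=\operatorname{Pr}(\zeta)$ and $\gamma=\gamma_\zeta$. Choose a tracked arc $A$ with $L\subset A^\circ$, and then an arc $A'\subset X$ with $A\subset (A')^\circ$. By the Schoenflies theorem, there are topological coordinates $(x,y)$ on the plane in which
$$
A'=[-3,3]\times\{0\},\qquad A=[-2,2]\times\{0\},\qquad L\subset(-1,1)\times\{0\}.
$$
We measure distances in these coordinates. A tail of $\gamma$ lies near $L$ and misses $A'$. After a reflection, we may therefore assume that
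$$
\gamma([r_0,1))\subset(-1,1)\times(0,1).
$$

*Claim. For some $\delta>0$, the rectangle $(-1,1)\times(0,\delta)$ misses $X$.*

Suppose not. Then points of $X$ with positive height accumulate at a point of $[-1,1]\times\{0\}\subset A^\circ$. Choose $\varepsilon\in(0,1)$ smaller than the height of $\gamma(r_0)$, and so small that the $\varepsilon$-neighbourhood of $A'$ does not contain $X$. Since $A$ is tracked, there is a continuum $B\subset X$ that contains a point of positive height and satisfies $d_H(A,B)<\varepsilon$.

If $B$ met $A'$, then $B\cup A'$ would be a proper subcontinuum of $X$, hence an arc. Its connected subset $B$ would meet both the subarc $A'$ and its complement, so $B$ would contain an endpoint of $A'$. This is impossible because $\varepsilon<1$.

Thus $B$ misses $A'$, and so $B\subset(-3,3)\times(0,\varepsilon)$. Also, $B$ contains points with $x<-1$ and points with $x>1$. Choose $r_1>r_0$ such that $\gamma(r_1)$ is lower than every point of the compact set $B$. Extend $\gamma([r_0,r_1])$ by vertical half-lines, upward from $\gamma(r_0)$ and downward from $\gamma(r_1)$. The resulting curve lies in the strip $|x|<1$, misses $B$, and separates $\{x\le-1\}$ from $\{x\ge1\}$. This contradicts the connectedness of $B$ and proves the claim.

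Fix $p\in L$. By the claim, small upper semicircles centred at $p$, with radii decreasing to $0$, form a null chain. Its domains $U_k$ are open half-discs, so it defines a prime end $\zeta'$ with impression $\{p\}$. The ray $\gamma$ accumulates at $p$ from above, so it visits every $U_k$ at times arbitrarily close to $1$. By (F2), $\zeta=\zeta'$. ∎

## 4. Proof of Theorem A

In this section $f$ is the map (1), and the coordinates of $Y$ are indexed by $n\ge0$. Put
$$
V=\{0\}\cup\{\pm2^{-j}:j\ge0\},\qquad W_j=[-2^{-j},2^{-j}]\quad(j\ge1).
$$
A *gap* is a component of $[-1,1]\setminus V$. We have $f(V)\subset V$, and the endpoints of every affine piece of $f$ are mapped into $V$. So the image of an affine piece either contains a given gap or misses it. Induction on $k$ gives:

**(G)** If an interval $J$ lies in a gap, then every component of $f^{-k}(J)$ lies in a gap and is mapped homeomorphically onto $J$ by $f^k$.

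Call a closed interval $J$ *full* if, for every $k\ge0$, the map $f^k$ sends every component of $f^{-k}(J)$ onto $J$. By (G), closed intervals contained in gaps are full.

**Lemma 3.** *Every $W_j$ is full.*

*Proof.* We first show that $[a,1]$ is full when $\frac12<a<1$. Let $B$ be a component of $f^{-k}([a,1])$. Since $f^k$ is onto, $B\ne[-1,1]$. Hence $B$ contains a point $t$ with $f^k(t)=a$, for otherwise $B$ would be both open and closed in $[-1,1]$. By (G), the component of $f^{-k}([a,1))$ containing $t$ is mapped onto $[a,1)$. It lies in the compact set $B$, so $f^k(B)=[a,1]$. By symmetry, $[-1,-a]$ is also full.

By (1), the components of $f^{-1}(W_j)$ are:

- the central interval $W_{j+1}$;
- one closed interval inside $(c_i,c_{i+1})$ for each $0\le i\le j-2$;
- one interval $[a,1]$ with $c_{j-1}<a<c_j$;
- the negatives of the intervals of the last two kinds.

Each is mapped onto $W_j$. For $[a,1]$ this holds because $f(c_j)$ is an endpoint of $W_j$, the value $f(c_{j-1})$ lies beyond the opposite endpoint, and $f([c_j,1])\subset W_j$. We have already shown that all the noncentral components are full.

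Now use induction on $k$, for all $j$ simultaneously. The case $k=0$ is trivial. A component $B$ of $f^{-k-1}(W_j)$ is a component of $f^{-k}(J)$ for some $J$ in the list. We have $f^k(B)=J$, by the induction hypothesis if $J=W_{j+1}$ and by fullness otherwise. Thus $f^{k+1}(B)=W_j$. ∎

**Lemma 4.** *Let $A_n$, $n\ge N$, be nondegenerate full intervals such that $f$ maps $A_{n+1}$ homeomorphically onto $A_n$. Then $A=\bigcap_{n\ge N}\pi_n^{-1}(A_n)$ is a tracked arc in $Y$.*

*Proof.* For $n\ge N$, the projection $\pi_n$ maps $A$ homeomorphically onto $A_n$. Let $p\in A^\circ$ and $\varepsilon>0$. Choose $n\ge N$ such that the fibres of $\pi_n$ have diameter less than $\varepsilon/2$. Since $p_n\in A_n^\circ$, every $q\in Y$ close enough to $p$ has $q_n\in A_n$.

For such a point $q$, let $B_k$ be the component of $f^{-k}(A_n)$ containing $q_{n+k}$. Then $f(B_{k+1})\subset B_k$. The inverse limit of the $B_k$ determines a subcontinuum $B$ of $Y$ containing $q$. By compactness and fullness,
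$$
\pi_n(B)=\bigcap_k f^k(B_k)=A_n=\pi_n(A).
$$
Hence $d_H(A,B)<\varepsilon$. ∎

**Lemma 5.** *The continuum $Y$ satisfies* (T).

*Proof.* Let $L$ be a proper subcontinuum and put $L_n=\pi_n(L)$. Then $f(L_{n+1})=L_n$, and $L_n\ne[-1,1]$ for all large $n$.

*Case 1: some $L_N$ misses $V$.* Choose a closed interval $A_N$ in a gap with $L_N\subset A_N^\circ$. Recursively, let $A_{n+1}$ be the component of $f^{-1}(A_n)$ containing $L_{n+1}$. By (G), Lemma 4 applies and gives a tracked arc $A$ with $L\subset A^\circ$.

*Case 2: every $L_n$ meets $V$.* The nonempty compact sets $L\cap\pi_n^{-1}(V)$ decrease with $n$, so some $y\in L$ has all its coordinates in $V$. The only preimage in $V$ of a nonzero $v\in V$ is $v/2$. Consequently $y_n\to0$.

Observe that
$$
f([\tfrac14,\tfrac12])=[\tfrac12,1],\qquad f([\tfrac12,1])=[-\tfrac12,1],\qquad f([-\tfrac12,1])=[-1,1].
$$
Suppose that $n\ge3$, $|y_n|\le\frac14$ and $L_n\not\subset(-\frac12,\frac12)$. Then $L_n$ contains $[\frac14,\frac12]$ or its negative, so $L_{n-3}=[-1,1]$. This cannot happen for large $n$.

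Hence there is an $N$ such that $L_n\subset(-\frac12,\frac12)$ for all $n\ge N$. For these $n$ we have $L_{n+1}=\frac12L_n$. Lemmas 3 and 4, with $A_n=W_{n-N+1}$, give a tracked arc $A$ with $L\subset A^\circ$. ∎

*Proof of Theorem A.* Every gap is covered by the central branch of $f$, and also by the branch on $[c_0,c_1]$ or on $[-c_1,-c_0]$. So the preimage of an interval in a gap has at least two components. By (G), for a gap $G$ there are uncountably many sequences $G=G_0,G_1,\dots$ in which $G_{n+1}$ is a component of $f^{-1}(G_n)$. They determine distinct components of the open set $\pi_0^{-1}(G)$. Thus $Y$ is not locally connected.

A continuum that is a union of two arcs is locally connected. So Lemma 5 implies that $Y$ is indecomposable.

Now embed $Y$ in the plane in any way. By Lemma 5 and Proposition 2, every prime end has a one-point impression or principal set $Y$. By (F3), the second possibility occurs. Lemma 1 gives a simple dense canal. ∎

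## 5. Proof of Theorem B

We will surround the continuum by larger and larger proper subcontinua, each closed up by a short crosscut. These crosscuts will form a null chain.

Put $I=[0,1]$. Call a map $g:I\to I$ *folded* if there are points $0<t_0<t_1<t_2<t_3<t_4<1$ with
$$
g(t_0)=g(t_2)=g(t_4)=0,\qquad g(t_1)=g(t_3)=1.
$$

### 5.1. Choosing the bonding maps

The following is a variant of a reduction in [2, §9].

**Lemma 6.** *Every nondegenerate indecomposable chainable continuum $X$ is homeomorphic to $\varprojlim(I,g_k)$ with every $g_k$ folded.*

*Proof.* Write $X$ as an inverse limit of copies of $I$ with surjective bonding maps. For $m>n$, let $h_{nm}$ be the composite bonding map, so that $\pi_n=h_{nm}\pi_m$. For $0<\varepsilon<\frac12$, let $r_\varepsilon:I\to I$ equal $0$ on $[0,\varepsilon]$, equal $1$ on $[1-\varepsilon,1]$, and be affine in between. It moves points by at most $\varepsilon$.

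For fixed $n$ and $\varepsilon$, the map $r_\varepsilon h_{nm}$ is folded for all large $m$. Indeed, in five distinct composants choose subcontinua whose $n$-th projections each meet both $[0,\varepsilon)$ and $(1-\varepsilon,1]$. For large $m$, their $m$-th projections are five disjoint intervals. We can choose $t_0,\dots,t_4$ in the interiors of these intervals, from left to right.

We now choose integers $n_1<n_2<\cdots$ and folded maps $g_k$ recursively, so that the fibres of $q_k=\pi_{n_k}$ have diameter less than $1/k$. Write $g_{ik}=g_i\circ\cdots\circ g_{k-1}$, with $g_{kk}=\mathrm{id}$. Given $n_k$, choose $\eta_k>0$ such that
$$
|q_k(x)-q_k(y)|\le2\eta_k\ \Longrightarrow\ d(x,y)<1/k. \tag{2}
$$
Choose $\varepsilon_k\in(0,\frac12)$ such that, for all $i\le k$,
$$
|s-t|\le\varepsilon_k\ \Longrightarrow\ |g_{ik}(s)-g_{ik}(t)|\le2^{-k}\eta_i.
$$
Then take $n_{k+1}$ so large that the condition on fibres holds and $g_k=r_{\varepsilon_k}h_{n_kn_{k+1}}$ is folded.

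Since $g_kq_{k+1}=r_{\varepsilon_k}q_k$, we have $\|g_{i,k+1}q_{k+1}-g_{ik}q_k\|\le2^{-k}\eta_i$. So, as $k\to\infty$, the surjections $g_{ik}q_k$ converge uniformly to a surjection $p_i:X\to I$. These limits satisfy $p_i=g_ip_{i+1}$ and $\|p_i-q_i\|\le\eta_i$. The map $(p_i):X\to\varprojlim(I,g_i)$ is injective by (2). It is onto because $X$ is compact and each $p_i$ is onto. ∎

### 5.2. Bringing nested intervals to the top

To *draw* a map $g$, we cut its domain into finitely many closed intervals, called pieces. Each piece is represented by a curve $t\mapsto(g(t),h(t))$, where $h$ is continuous and strictly monotone. Different pieces receive disjoint ranges of heights, in any order we like. The two points representing a common endpoint of consecutive pieces are joined by an arc, called a *connector*. We require that these curves and connectors, traversed in order, form an arc.

**Lemma 7.** *Let $g:[u,v]\to I$ be continuous with $g(u)=0$ and $g(v)=1$. Let $N\ge0$ and*
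$$
0<a_N<\dots<a_1<b_1<\dots<b_N<1. \tag{3}
$$
*There are points $u<u_N<\dots<u_1<v_1<\dots<v_N<v$ and a drawing of $g$, cut at these points and with vertical connectors, such that for every $k\le N$:*

1. *$g(u_k)=a_k$, $g(v_k)=b_k$, and $a_k<g<b_k$ on $(u_k,v_k)$;*
2. *the arc $\Gamma_k$, formed by the pieces in $[u_k,v_k]$ and the connectors between them, is higher than all the other pieces.*

*Proof.* If $N=0$, use a single piece. Otherwise put $u_{N+1}=u$ and $v_{N+1}=v$. For $k=N,\dots,1$, let $u_k$ be the last point of $[u_{k+1},v_{k+1}]$ at which $g=a_k$. Let $v_k$ be the first point after $u_k$ at which $g=b_k$. This gives property 1.

Put $L_k=[u_{k+1},u_k]$ and $R_k=[v_k,v_{k+1}]$. By the choice of $u_k$, we have $g>a_k$ on $R_k$. Stack the pieces from top to bottom in the order
$$
[u_1,v_1],\ R_1,\ L_1,\ R_2,\ L_2,\ \dots,\ R_N,\ L_N,
$$
with $v_k$ at the top of $R_k$ and $u_k$ at the top of $L_k$. This gives property 2, once we check that there are no self-intersections.

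Suppose $\Gamma_k$ is an arc. By property 1, it meets the lines $x=a_k$ and $x=b_k$ only in its endpoints. The connector at $v_k$ runs down $x=b_k$ to the top of $R_k$, so it creates no intersection. The connector at $u_k$ runs down $x=a_k$ to the top of $L_k$. It also passes the heights of $R_k$, but $g>a_k$ there. So the next union $\Gamma_{k+1}$ is an arc. By induction, the whole drawing is an arc. ∎

### 5.3. The inductive step

An *$N$-marked sphere* is a 2-sphere $S$ containing $I$ as an arc, together with closed discs $D_1\subset\dots\subset D_N$ such that:

- $J_k=D_k\cap I$ is an interval $[a_k,b_k]$ contained in $\partial D_k$, and (3) holds;
- the arcs $M_k=\overline{\partial D_k\setminus J_k}$ are pairwise disjoint.

Write $E_k=S\setminus\operatorname{int}D_k$. By the Schoenflies theorem, a marked sphere has coordinates in which
$$
S=\mathbb R^2\cup\{\infty\},\qquad t\in I\text{ is the point }(t,0),\qquad D_k=[a_k,b_k]\times[0,k]. \tag{4}
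$$

**Lemma 8.** *Let $S$ be an $N$-marked sphere, $N\ge0$, and let $g$ be folded. There are an $(N+2)$-marked sphere $S'$ and a monotone surjection $F:S'\to S$ with $F|_I=g$ such that:*

**(a)** *For $k\le N$, we have $F(D'_k)\subset D_k$, $F(E'_k)\subset E_k$ and $F(J'_k)=J_k$. Also, $F$ maps $M'_k$ monotonically onto $M_k$, taking endpoints to endpoints.*

**(b)** *$F(M'_{N+1})=\{1\}$, $F(M'_{N+2})=\{0\}$, and $F(E'_{N+1})\subset I$.*

*Proof.* Use the coordinates (4). Put $\Delta=[-3,3]\times[-7,0]$ and $\kappa(x)=\min(1,\max(0,x))$. There is a monotone surjection $G:S\to S$ such that:

- $G(x,y)=(\kappa(x),0)$ on $\Delta$;
- $G$ maps $S\setminus\Delta$ homeomorphically onto $S\setminus I$;
- $G$ is the identity on $[0,1]\times[0,\infty)$.

To obtain it, squeeze $\Delta$ vertically onto its top side, and then squeeze the two parts of that side outside $I$ to points.

*The drawing.* Cut $I$ at $t_0,\dots,t_4$ into consecutive intervals $P_0,\dots,P_5$. Draw $g$ on $P_3=[t_2,t_3]$ by Lemma 7, and draw each other $P_i$ as a single piece. Rescale the heights so that these six drawings lie in disjoint horizontal bands of $[0,1]\times(-7,0)$, in the top-to-bottom order
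$$
P_3,\ P_5,\ P_4,\ P_1,\ P_0,\ P_2.
$$
The connector at $t_i$ consists of a horizontal, a vertical and a horizontal segment. Its vertical segment lies on $x=2$ for $i=1,3$, on $x=-1$ for $i=0,4$, and on $x=-2$ for $i=2$.

```
 x=-2  x=-1                        x=2
  +-------------- P3 ---------------+
  |     +-------- P5 ----           |
  |     +-------- P4 ---------------+
  |     : m2      corridor       m1 :
  |     +-------- P1 ---------------+
  |     +-------- P0 ----           |
  +-------------- P2 ---------------+
```

These five connectors are disjoint, and we obtain an arc $\Gamma\subset\operatorname{int}\Delta$. Let $m_1$ be the segment of $x=2$ between the connectors at $t_1$ and $t_3$. Let $m_2$ be the segment of $x=-1$ between the connectors at $t_0$ and $t_4$.

*The old discs.* For $k\le N$, the arc $\Gamma_k$ of Lemma 7 divides the rectangle $[a_k,b_k]\times[-7,k]$ into two closed discs. Let $\widetilde D_k$ be the upper one. Its boundary is $\Gamma_k\cup\widetilde M_k$, where $\widetilde M_k$ is $M_k$ prolonged vertically down to the endpoints of $\Gamma_k$.

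We have $\widetilde D_k\cap\Gamma=\Gamma_k$. Indeed, the other pieces are lower than $\Gamma_k$, the connectors at $u_k$ and $v_k$ run downward from its endpoints, and the remaining connectors outside $\Gamma_k$ miss the rectangle.

*The new discs.* The segment $\widetilde M_{N+1}=m_1$ and the subarc of $\Gamma$ joining its endpoints form a simple closed curve, the outer curve in the figure. The rest of $\Gamma$ lies on its bounded side. Let $\widetilde D_{N+1}$ be the closure of the side containing $\infty$.

The *corridor* is the closed bounded disc enclosed by $m_1$, $m_2$, and the two subarcs of $\Gamma$ that join them through $P_4$ and through $P_1$. Its interior misses $\Gamma$, and it meets $\widetilde D_{N+1}$ exactly in $m_1$. Let $\widetilde D_{N+2}$ be the union of these two discs, and put $\widetilde M_{N+2}=m_2$.

For every $k\le N+2$, the disc $\widetilde D_k$ meets $\Gamma$ exactly in the boundary arc complementary to $\widetilde M_k$. The arcs $\widetilde M_k$ are pairwise disjoint. The discs are nested: for $k\le N$, the interior of $\widetilde D_k$ meets $\widetilde D_{k+1}$ and misses its boundary, and the last inclusion holds by definition.

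*The quotient.* Collapse each connector to a point. The connectors are finitely many disjoint arcs, so the quotient $S'$ is a sphere. The image of $\Gamma$ is naturally the domain $I$ of $g$.

Each connector meets each $\partial\widetilde D_k$ in an arc, a point or not at all. It meets $\bigcup_k\widetilde M_k$ in at most one point. Hence the images $D'_k$ of the discs $\widetilde D_k$ make $S'$ an $(N+2)$-marked sphere, with
$$
J'_k=[u_k,v_k]\quad(k\le N),\qquad J'_{N+1}=[t_1,t_3],\qquad J'_{N+2}=[t_0,t_4].
$$
The map $G$ is constant on each connector. It therefore induces a monotone surjection $F:S'\to S$, and $F|_I=g$.

For $k\le N$, we have
$$
G(\widetilde D_k)=D_k,\qquad G(\Gamma_k)=J_k,\qquad G^{-1}(\operatorname{int}D_k)=\operatorname{int}D_k\subset\operatorname{int}\widetilde D_k.
$$
On $\widetilde M_k$, the map $G$ just collapses the two prolongations. This proves (a). Finally, $G(m_1)=\{1\}$, $G(m_2)=\{0\}$, and $S\setminus\operatorname{int}\widetilde D_{N+1}\subset\Delta$. This proves (b). ∎

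### 5.4. Passing to the limit

We use three classical theorems.

- A monotone surjection of the 2-sphere onto itself is a uniform limit of homeomorphisms (Youngs [20]).
- An inverse limit of copies of a compact metric space, with bonding maps that are uniform limits of homeomorphisms, is homeomorphic to that space (Brown [10]).
- An inverse limit of arcs with monotone surjective bonding maps is an arc, whose endpoints are the two threads of endpoints (Capel [11]).

*Proof of Theorem B.* Write $X=\varprojlim(I,g_n)$, $n\ge1$, as in Lemma 6. Start with a $0$-marked sphere $S_1$ and apply Lemma 8 repeatedly. We obtain $(2n-2)$-marked spheres $S_n$ and monotone surjections $F_n:S_{n+1}\to S_n$ extending $g_n$. Then $\Sigma=\varprojlim(S_n,F_n)$ is a sphere containing $X$. Put $U=\Sigma\setminus X$. Removing a point of $U$ gives a plane embedding of $X$.

*The null chain.* Let $Z$ be any of the letters $D,E,J,M$. Write $Z_k^n$ for the corresponding subset of $S_n$, which is defined when $k\le2n-2$. Set
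$$
\mathbf Z_k=\{z\in\Sigma: z_n\in Z_k^n\text{ whenever }k\le2n-2\}.
$$
By (a), a point $z$ belongs to $\mathbf Z_k$ as soon as $z_n\in Z_k^n$ for infinitely many $n$. Therefore the following identities pass from the spheres $S_n$ to the limit:
$$
\mathbf D_k\cup\mathbf E_k=\Sigma,\qquad \mathbf D_k\cap\mathbf E_k=\mathbf J_k\cup\mathbf M_k,\qquad \mathbf D_k\cap X=\mathbf J_k. \tag{5}
$$
The sets $\mathbf J_k$ form an increasing sequence of proper subcontinua of $X$, so they lie in one composant.

The sets $\mathbf M_k$ are pairwise disjoint arcs, and each meets $X$ exactly in its endpoints. By (b),
$$
\pi_n(\mathbf M_{2n-1})=\{1\},\qquad \pi_n(\mathbf M_{2n})=\{0\},\qquad \pi_n(\mathbf E_{2n-1})\subset I. \tag{6}
$$
In particular, $\operatorname{diam}\mathbf M_k\to0$.

By (5), $U\setminus\mathbf M_k$ is the disjoint union of the open sets $U\setminus\mathbf E_k$ and $U_k=U\setminus\mathbf D_k$. For $k\ge2$, the first contains $\mathbf M_{k-1}\cap U$ and the second contains $\mathbf M_{k+1}\cap U$. By (F1), these sets are the two components of $U\setminus\mathbf M_k$. So the crosscuts $\mathbf M_k\cap U$ form a null chain. Let $\zeta$ be its prime end.

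*The other prime ends.* Let $\zeta'\ne\zeta$. By (F2), there is a $k$ such that a neighbourhood of $\zeta'$ misses $\varphi^{-1}(U_k)$. Hence
$$
\operatorname{Imp}(\zeta')\subset\mathbf D_k\cap X=\mathbf J_k.
$$
Thus all these impressions lie in one composant, and $\operatorname{Pr}(\zeta')\ne X$.

*The prime end $\zeta$.* By (F2), the ray $\gamma_\zeta$ eventually stays in each $U_k$. For large $k$ it starts outside $U_k$, so it meets $\mathbf M_k$.

Fix a large $n$. After its last visit to $\mathbf M_{2n-1}$, the ray stays in $U_{2n-1}\subset\mathbf E_{2n-1}$. It must then meet $\mathbf M_{2n}$ in order to enter $U_{2n}$. So it contains an arc in $\mathbf E_{2n-1}$ from $\mathbf M_{2n-1}$ to $\mathbf M_{2n}$. By (6), $\pi_n$ maps this arc onto $I$.

Consequently, for every large $n$, each point of $X$ lies in the same fibre of $\pi_n$ as some point of $\gamma_\zeta$. The diameters of these fibres tend to $0$, so $X\subset\overline{\gamma_\zeta}$. Hence $\operatorname{Pr}(\zeta)=X$.

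By Lemma 1, the embedding has exactly one simple dense canal. Accessible points exist, and by (F4) they all lie in $\bigcup_k\mathbf J_k$. So exactly one composant contains accessible points. ∎
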